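\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\def\AAA{\mathbb{A}}
\def\FF{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\Fbar{\overline{\mathbb{F}}_p}
\def\calC{\mathcal{C}}
\def\calM{\mathcal{M}}
\def\calO{\mathcal{O}}
\def\calZ{\mathcal{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\title{Belyi's theorem for fibrations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety over $\Fbar$ of dimension $n \geq 2$, with $n$ even if $p=2$. We show that a blowup of $X$ admits a tamely ramified morphism to the projective line with connected fibres, of which only three are singular. This leads to a Belyi theorem in dimension two: a surface in characteristic $p$ is birational to one defined over $\Fbar$ if and only if it is birational to a tame non-isotrivial family of curves over the line with three singular fibres. When wild ramification is allowed, a single singular fibre suffices over any field of positive characteristic. In fact, every smooth projective $n$-fold over such a field is birational to a smooth projective family over affine $r$-space, for each $r<n$.
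\end{abstract}

\section{Introduction and results}

\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification: 14D06, 14G17, 14G15, 11G32.}

A well-known theorem of Belyi \cite{belyi} says that a smooth projective complex curve can be defined over $\overline{\QQ}$ exactly when it is a cover of $\PP^1$ branched over at most three points. The field of definition of a curve is thus reflected in the number of critical values that a function on it must have.

In characteristic $p$, there are two analogous statements, depending on whether wild ramification is permitted. Part (a) below is due to Sa\"\i di \cite{saidi} for $p>2$ and to Sugiyama and Yasuda \cite{sy} for $p=2$. Part (b) goes back to Abhyankar; see \cite[Lemma~16]{katz}. Both parts are discussed and refined in \cite[\S 9]{klw}.

\begin{theorem}[Sa\"\i di, Sugiyama--Yasuda; Abhyankar] \label{T:curves}
Let $X$ be a smooth projective curve over an algebraically closed field of characteristic $p$.
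\begin{enumerate}
\item[(a)] The curve $X$ can be defined over $\Fbar$ if and only if there is a finite tamely ramified morphism $X \to \PP^1$ which is \'etale over $\PP^1 \setminus \{0,1,\infty\}$.
\item[(b)] There is always a finite morphism $X \to \PP^1$ which is \'etale over $\PP^1 \setminus \{\infty\}$.
\end{enumerate}
\end{theorem}

The maps in these theorems are obtained by composition. In (a), for instance, one starts with a tame function $\varphi$ whose critical values lie in $\PP^1(\FF_q)$, and passes to $\varphi^{q-1}$. One can likewise compose a pencil on a variety of higher dimension with a self-map of $\PP^1$, and the Belyi theorem of Gonz\'alez-Diez \cite{gd} for complex surfaces is stated in terms of such composed Lefschetz pencils. However, each fibre of the composite is a disjoint union of fibres of the original pencil. The underlying family of varieties is unchanged, and it has as many singular members as before. Kedlaya \cite{kedlaya} has extended (b) in a different direction, by constructing finite morphisms to $\PP^n$ which are \'etale over $\AAA^n$.

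These results leave open whether an arbitrary variety can be swept out by a family of \emph{connected} varieties over $\PP^1$ with only three singular members. A Lefschetz pencil of degree $d$ on an $n$-fold has on the order of $d^n$ singular members, and one might expect the total space of a family with three to be very special. For example, if a family of complex curves has three singular fibres and two of them are semistable, then its total space is rational \cite{glt}.

In this paper we answer the question in positive characteristic, by extending both parts of Theorem~\ref{T:curves} to morphisms with connected fibres. All varieties are geometrically integral. By a \emph{fibration} we mean a surjective morphism $\pi: Y \to \PP^1$ with geometrically connected fibres, where $Y$ is a smooth projective variety. Over an algebraically closed field of characteristic $p$, we call $\pi$ \emph{tame} if for all $i$ and all $N$ prime to $p$, the Galois action on the cohomology $H^i(Y_{\overline{\eta}}, \ZZ/N\ZZ)$ of the geometric generic fibre is tamely ramified at every point of $\PP^1$.

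Two kinds of singular fibres will occur. Let $\tau$ be a uniformizer at $t \in \PP^1$. We say that the fibre over $t$ is \emph{log smooth} if its support $E$ is a simple normal crossings divisor and $\pi^*(d\tau/\tau)$ vanishes at no point of $E$ as a section of $\Omega^1_Y(\log E)$. We say that the fibre is \emph{nodal} if at each critical point of $\pi$ on it, the Hessian matrix of $\pi^*\tau$ is invertible.

\begin{theorem} \label{T:tame}
Let $X$ be a smooth projective variety of dimension $n \geq 2$ over $\Fbar$. If $p=2$, assume that $n$ is even. Then there exist a sequence of blowups in smooth centres $Y \to X$ and a tame fibration $\pi: Y \to \PP^1$ which is smooth over $\PP^1 \setminus \{0,1,\infty\}$. Moreover, the fibres over $0$ and $\infty$ are log smooth, and the fibre over $1$ is nodal.
\end{theorem}

For surfaces there is no restriction on $p$, and the theorem has a converse. The resulting statement is the two-dimensional counterpart of Theorem~\ref{T:curves}(a). Recall that a family of curves is \emph{isotrivial} if its moduli map is constant; the example $C \times \PP^1$ shows that such families must be excluded.

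\begin{theorem} \label{T:surfaces}
Let $X$ be a smooth projective surface over an algebraically closed field $k$ of characteristic $p$. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The surface $X$ is birational to the base change to $k$ of a surface over $\Fbar$.
\item[(b)] The surface $X$ is birational to the total space of a tame, non-isotrivial fibration in curves of genus at least $2$ which is smooth over $\PP^1 \setminus \{0,1,\infty\}$.
\end{enumerate}
\end{theorem}

If tameness is dropped, then one singular fibre is enough, with no condition on the field or on the parity of the dimension. The fibres can then be taken to be hypersurface sections of $X$ itself. The same holds for complete intersections, and we may also require transversality to a given conical subset of the cotangent bundle. Write $S_d$ for the space of homogeneous polynomials of degree $d$ on the ambient projective space.

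\begin{theorem} \label{T:wild}
Let $X \subseteq \PP^N$ be a smooth projective variety of dimension $n$ over any field $k$ of characteristic $p$, and let $1 \leq r < n$. Then there exist $d \geq 1$, forms $F_1,\dots,F_r \in S_{pd}$, and a form $G \in S_d$ not vanishing identically on $X$, such that
\[
X_t = X_{\overline{k}} \cap \{F_1 = t_1 G^p, \dots, F_r = t_r G^p\}
\]
is smooth of dimension $n-r$ for every $t \in \overline{k}^r$. The $X_t$ are the fibres of a smooth projective morphism $Y \to \AAA^r_k$ with geometrically connected fibres, and $Y$ is birational to $X$.

Given a closed conical subset $C \subseteq T^*X$ of dimension at most $n$, we can also arrange that no nonzero conormal vector of any $X_t$ lies in $C$.
\end{theorem}

For $r=1$, this says that $X$ carries a pencil of hypersurface sections with exactly one singular member. For $r=n-1$, it says that $X$ is birational to a family of smooth projective curves over $\AAA^{n-1}$. The omitted case $r=n$ corresponds to Kedlaya's theorem. For $r<n$, the closest earlier result that we know is due to Achinger \cite{achinger}: a locally constant sheaf on $\AAA^n$ with finite coefficients of order prime to $p$ has locally constant direct images under a suitable nonlinear projection to $\AAA^{n-1}$. Together with \cite{kedlaya}, this fibres an open subset of $X$ in affine curves with constant cohomology, but does not provide a smooth compactification of the family.

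Both constructions rest on the fact that a $p$-th power has derivative zero. This fact was used to move critical values without moving critical points in \cite{katz, kedlaya}, and to separate the values of a polynomial from its derivatives in Poonen's sieve \cite{poonen}. For Theorem~\ref{T:tame}, we consider functions $g_0^{m_0} g_1^{m_1} g_2^{m_2} g_3^{m_3}$ built from four forms of the same degree. Away from the zeros of the $g_i$, the critical points depend only on the exponents modulo $p$. We want all of the critical values to equal 1, and we need the exponents to be coprime for the fibres to be connected. This looks overdetermined, as there are many critical points and only four exponents. The new observation is that the $g_i$ can be chosen so that Frobenius has at most two orbits on the critical points, which leaves only two conditions to satisfy. For Theorem~\ref{T:wild}, we use Poonen's method to put $n$ differentials in general position. We then combine them with $p$-th power coefficients in a triangular pattern, which confines the degeneracy locus of $dF_1,\dots,dF_r$ to a complete intersection that we control.

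\section{Proofs}

We prove Theorem~\ref{T:tame} first. Until that proof is complete, let $X \subseteq \PP^N$ be as in its statement. We begin by finding a logarithmic form whose zeros make up at most two closed points. This requires two standard facts. First, a $6$-transitive subgroup of the symmetric group on $\nu \geq 6$ letters contains the alternating group; this is a consequence of the classification of finite simple groups \cite[\S 5]{cameron}. Second, consider a finite \'etale cover of a smooth variety $T$ over a finite field, whose arithmetic and geometric monodromy groups coincide. By the Chebotarev theorem \cite[\S 9.7]{ks}, for each sufficiently large extension $\FF_q$ of the base field, every conjugacy class of the monodromy group is the Frobenius class of a point of $T(\FF_q)$.

\begin{lemma} \label{L:two points}
For every sufficiently large $d$, there exist a finite field $\FF_q$ over which $X$ is defined and forms $g_0,g_1,g_2,g_3 \in S_d$ with coefficients in $\FF_q$ having the following properties.
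\begin{enumerate}
\item[(i)] The divisors $D_i$ cut out on $X$ by the $g_i$ are smooth, and $D = D_0+D_1+D_2+D_3$ has simple normal crossings.
\item[(ii)] The zero scheme $Z$ on $X \setminus D$ of the form $\omega = \dlog(g_0g_1/(g_2g_3))$ is finite, reduced, and nonempty. As a scheme over $\FF_q$, it has at most two closed points.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $d \geq 6\binom{n+2}{2}$. By \cite[Lemma~2.1]{poonen}, the map $S_d \to H^0(\Sigma, \calO_\Sigma(d))$ is surjective for every finite subscheme $\Sigma \subseteq \PP^N$ of length at most $d+1$. Thus the $2$-jets of an element of $S_d$ at six distinct points of $X$ can be prescribed arbitrarily.

By Bertini's theorem over $\Fbar$, we may choose $g_1,g_2,g_3$ so that $D_1,D_2,D_3$ are smooth and their sum has simple normal crossings. Let $U$ be the complement of this sum. For $f \in S_d$, let $\varphi_f$ be the regular function $fg_1/(g_2g_3)$ on $U$, and let $Z_f$ be the zero scheme of $d\varphi_f$ on $U \cap \{f \neq 0\}$. We view $S_d$ as an affine space.

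The Hessian determinant of a quadratic form in $n$ variables is not identically zero: take $\sum z_i^2$ if $p$ is odd, and $z_1z_2 + \cdots + z_{n-1}z_n$ if $n$ is even. For a fixed $x \in U$, the forms $f$ for which $\varphi_f$ has a critical point at $x$ with singular Hessian therefore have codimension $n+1$ in $S_d$. Since $\dim(U)=n$, the scheme $Z_f$ is finite and reduced for general $f$. Hence there is a dense open subset $T \subseteq S_d$ such that (i) holds with $g_0 = f$ for all $f \in T$, and such that the $Z_f$ are the fibres of a finite \'etale morphism $\calZ \to T$. Let $\nu$ be its degree.

Now consider
\[
I = \{(f,x_1,\dots,x_6) \in S_d \times U^6: \mbox{the $x_j$ are distinct and $d\varphi_f(x_j) = 0$ for all $j$}\}.
\]
For fixed $x_1,\dots,x_6$, we are imposing $6n$ independent linear conditions on $f$. Thus $I$ is a vector bundle over an open subset of $U^6$, and so is irreducible of dimension $\dim(S_d)$. By prescribing $2$-jets, we obtain a point of $I$ at which each $f(x_j)$ is nonzero and each of the six Hessians is invertible. This point is isolated in its fibre over $S_d$, so $I \to S_d$ is dominant. It follows that the open subset of $I$ where $f \in T$ and all $f(x_j) \neq 0$ is nonempty and irreducible. But this subset is the space of ordered $6$-tuples of distinct points in the fibres of $\calZ \to T$. Hence $\nu \geq 6$, and the monodromy group of $\calZ \to T$ is $6$-transitive.

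The monodromy group therefore contains the alternating group, and in particular contains a cycle of length $\nu$ or $\nu-1$. Descend all of the data to a finite field, enlarged so that the arithmetic and geometric monodromy groups agree. For large $q$, the Chebotarev theorem gives $g_0 \in T(\FF_q)$ whose Frobenius acts on the fibre as such a cycle. Then $Z = Z_{g_0}$ satisfies (ii).
\end{proof}

Fix $g_0,\dots,g_3$ as in Lemma~\ref{L:two points}. We next choose the exponents.

\begin{lemma} \label{L:exponents}
There exist integers $m_0,\dots,m_3$ with sum $0$ and greatest common divisor $1$, none of them divisible by $p$, such that $\Phi = \prod_i g_i^{m_i}$ satisfies $\dlog \Phi = \omega$ and $\Phi|_Z = 1$.
\end{lemma}
\begin{proof}
Let $M \cong \ZZ^3$ be the group of vectors in $\ZZ^4$ with sum 0. Working over $\FF_q$, define
\[
\rho: M \to H^0(Z, \calO_Z)^\times, \qquad m \mapsto \prod_i g_i^{m_i} \Big|_Z.
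\]
The ring $H^0(Z,\calO_Z)$ is a product of at most two finite fields. Hence the image of $\rho$ is generated by two elements, and its order $e$ is prime to $p$. Since $M$ has rank 3, the theory of elementary divisors shows that $\ker(\rho)$ contains a member $v$ of a basis of $M$. By the Chinese remainder theorem, there exists $m \in M$ with
\begin{equation} \label{eq:congruences}
m \equiv v \pmod{eM}, \qquad m \equiv (1,1,-1,-1) \pmod{pM}.
\end{equation}

Let $w_1,w_2,w_3$ be the coordinates of $m$ in a basis of $M$. No prime factor of $ep$ divides all three of them, and we may change each by a multiple of $ep$ without affecting \eqref{eq:congruences}. In this way we first make $w_1$ nonzero, and then make $w_2$ congruent to 1 modulo each prime which divides $w_1$ but not $ep$. Now $m$ is primitive in $M$, hence also in $\ZZ^4$. The first congruence in \eqref{eq:congruences} gives $\Phi|_Z=1$, and the second gives the remaining assertions.
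\end{proof}

We return to working over $\Fbar$. The indeterminacy of $\Phi$ is removed by the usual toroidal procedure, which we recall in order to record the properties that we need.

\begin{lemma} \label{L:resolve}
There is a sequence of blowups in smooth centres $\sigma: Y \to X$, which is an isomorphism over $X \setminus D$, such that $\Phi$ extends to a morphism $\pi: Y \to \PP^1$. Moreover, $D' = \sigma^{-1}(D)_{\red}$ has simple normal crossings, each exceptional component of $D'$ has multiplicity at least $2$ in $\sigma^*D$, and
\begin{equation} \label{eq:log pullback}
\sigma^* \Omega^1_X(\log D) = \Omega^1_Y(\log D').
\end{equation}
\end{lemma}
\begin{proof}
We only blow up intersections of two components of the boundary. In local coordinates, this replaces the equations $z_1,z_2$ of the two components by $z_1, z_2/z_1$ or by $z_1/z_2, z_2$. All of the assertions in the second sentence of the lemma follow from this description.

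Call two components $E,E'$ a \emph{bad pair} if they meet and the orders of $\Phi$ along them satisfy $a>0>b$; the \emph{gap} of the pair is $a-b$. Choose a bad pair of maximal gap and blow up $E \cap E'$. This separates $E$ from $E'$, and $\Phi$ has order $a+b$ along the new components. Suppose that $a+b>0$ and that a new component meets a component $E''$ of order $c<0$. Then $E''$ met $E$ before the blowup, so $(a+b)-c < a-c \leq a-b$. The case $a+b<0$ is symmetric, and if $a+b=0$ there are no new bad pairs. Thus all new bad pairs have gap less than $a-b$, and the number of bad pairs of gap $a-b$ has decreased. After finitely many steps, the divisors of zeros and poles of $\Phi$ are disjoint, so $\Phi$ is a morphism.
\end{proof}

To check tameness, we use a theorem of Nakayama \cite[Theorem~0.1]{nakayama}: for a log smooth scheme over a henselian discrete valuation ring with its standard log structure, wild inertia acts trivially on the nearby cycle sheaves $R^j\Psi(\ZZ/N\ZZ)$ for all $N$ prime to the residue characteristic.

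\begin{lemma} \label{L:tame}
A fibration all of whose singular fibres are log smooth or nodal is tame.
\end{lemma}
\begin{proof}
At a log smooth fibre, the morphism is log smooth for the log structures given by the fibre and its image. By Nakayama's theorem and the nearby cycles spectral sequence, wild inertia acts trivially on the graded pieces of a filtration of $H^i(Y_{\overline{\eta}},\ZZ/N\ZZ)$. Since it is a pro-$p$ group and $N$ is prime to $p$, it acts trivially on the whole group.

It now suffices to show that a nodal fibre becomes log smooth when its singular points are blown up, as this does not change the generic fibre. Near such a point, write $\pi^*\tau = Q(z_1,\dots,z_n) + \cdots$ with $Q$ a quadratic form having invertible Hessian. In the chart of the blowup given by $z_i = z_1y_i$ for $i \geq 2$, we have
\[
\pi^*\tau = z_1^2 u, \qquad u \equiv Q(1,y_2,\dots,y_n) \pmod{z_1}.
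\]
The quadric $Q=0$ is smooth, so the support of the fibre has simple normal crossings. The form $\dlog(\pi^*\tau) = 2\dlog z_1 + \dlog u$ has residue 1 along $u=0$, so it does not vanish there. If it vanishes at a point with $z_1=0$ and $u \neq 0$, then $p=2$ and $\partial Q/\partial z_i$ vanishes at $(1,y_2,\dots,y_n)$ for all $i \geq 2$. Euler's identity $\sum z_i\, \partial Q/\partial z_i = 2Q = 0$ then forces $\partial Q/\partial z_1$ to vanish there too. This contradicts the invertibility of the Hessian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tame}]
Let $\pi: Y \to \PP^1$ be as in Lemma~\ref{L:resolve}. The form $\omega$ has residue $\pm 1$ along each $D_i$, so as a section of $\Omega^1_X(\log D)$ it vanishes at no point of $D$. By \eqref{eq:log pullback} and Lemma~\ref{L:exponents}, we obtain the following.
\begin{equation} \label{eq:zeros}
\mbox{The section $\dlog \Phi$ of $\Omega^1_Y(\log D')$ has zero scheme $Z \subseteq Y \setminus D'$.}
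\end{equation}

Suppose that $y$ is a critical point of $\pi$ with $\pi(y) \neq 0,\infty$. Then $\dlog\Phi$ is a regular form near $y$ which vanishes at $y$, so its image in $\Omega^1_Y(\log D')$ also vanishes at $y$. By \eqref{eq:zeros} we have $y \in Z$, and hence $\pi(y)=1$. Since $Z$ is finite and reduced, the Hessian of $\Phi$ at $y$ is invertible. Thus $\pi$ is smooth over $\PP^1 \setminus \{0,1,\infty\}$, and the fibre over 1 is nodal.

The support $E$ of the fibre over $0$ or $\infty$ is a union of components of $D'$. Near $E$, the form $\dlog\Phi$ is a section of $\Omega^1_Y(\log E)$, whose image in $\Omega^1_Y(\log D')$ has no zeros on $E$. Hence these two fibres are log smooth.

To see that the fibres are connected, let $Y \stackrel{h}{\to} B \stackrel{\beta}{\to} \PP^1$ be the Stein factorization of $\pi$. Then $B$ is a smooth projective curve; put $\Sigma = \beta^{-1}(\{0,\infty\})$. Since $h^{-1}(\Sigma) \subseteq D'$, there is a map $h^*\Omega^1_B(\log \Sigma) \to \Omega^1_Y(\log D')$, which carries $\dlog\beta$ to $\dlog\Phi$. The fibres of $h$ have positive dimension, while $Z$ is finite. By \eqref{eq:zeros}, the section $\dlog\beta$ of $\Omega^1_B(\log\Sigma)$ therefore has no zeros, so
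\[
2g(B) - 2 + \#\Sigma = 0.
\]
As $\#\Sigma \geq 2$, it follows that $B \cong \PP^1$ and that $\beta$ has a single zero and a single pole. Thus $\Phi$ is a $\deg(\beta)$-th power in the function field of $X$, and $\deg(\beta)$ divides each $m_i$. Since the $m_i$ are coprime, $\beta$ is an isomorphism. Hence $\pi$ is a fibration, and it is tame by Lemma~\ref{L:tame}.
\end{proof}

We now turn to Theorem~\ref{T:wild}, and adopt its notation. We may assume that $C$ contains the zero section. If $F$ is a form of degree $pd$, then $dF$ is a well-defined section of $\Omega^1_X(pd)$, because the transition functions of $\calO(pd)$ are $p$-th powers. Since $C$ is conical, it makes sense to ask whether the value of such a section at $x$ lies in the fibre $C_x$.

To obtain general position over an arbitrary field, we choose coefficients at random from $\FF_p$. The following lemma and its corollary are adapted from the proof of \cite[Lemma~2.6]{poonen}.

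\begin{lemma} \label{L:sieve}
Let $V$ be a closed subset of $\AAA^N \times \AAA^M$ over $\overline{k}$ of dimension at most $M+j$, where $j \geq 0$. Choose $h_1,\dots,h_M \in \FF_p[x_1,\dots,x_N]$ of degree at most $b$ uniformly and independently. Then the probability that $\{x: (x,h_1(x),\dots,h_M(x)) \in V\}$ has dimension at most $j$ tends to $1$ as $b \to \infty$.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_M$ be the coordinates on $\AAA^M$, and put $V_i = V \cap \{y_1=h_1,\dots,y_i=h_i\}$. Call an irreducible set \emph{vertical} if its image in $\AAA^N$ is a point. Call $V_i$ \emph{good} if each of its nonvertical components has dimension at most $M+j-i$. Thus $V_0$ is good.

Fix $h_1,\dots,h_i$ for which $V_i$ is good. By B\'ezout's theorem, $V_i$ has $O(b^i)$ components, with implied constant depending only on $V$. On a nonvertical component $W$, some coordinate $x_s$ is nonconstant, so the functions $1,x_s,\dots,x_s^b$ on $W$ are linearly independent. Hence $y_{i+1}-h_{i+1}$ vanishes identically on $W$ with probability at most $p^{-b-1}$. If this happens for no such $W$, then $V_{i+1}$ is good.

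Therefore $V_M$ is good with probability $1-O(b^Mp^{-b})$. Since $V_M$ projects isomorphically onto the set in the statement, its vertical components are points. This proves the lemma.
\end{proof}

\begin{cor} \label{C:polar}
There exist $b \geq 1$ and $s_1,\dots,s_n \in S_{pb}$ with the following property. For $i=1,\dots,n$, let $P_i \subseteq X$ be the closed set whose geometric points are those $x$ for which
\[
c_i\, ds_i(x) + \cdots + c_n\, ds_n(x) \in C_x \quad \mbox{for some $(c_i,\dots,c_n) \neq 0$.}
\]
Then $\dim(P_i) \leq n-i$.
\end{cor}
\begin{proof}
Let $u_1,\dots,u_l$ be the monomials of degree $p$. Put $s_j = \sum_{\mu=1}^l u_\mu h_{j\mu}^p$, where the $h_{j\mu}$ are independent random forms of degree $b-1$ with coefficients in $\FF_p$. It suffices to show that for each $i$ and each standard affine chart of $\PP^N$, the required bound holds on that chart with probability tending to 1.

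Dehomogenize, and let $X' \subseteq \AAA^N$ be the part of $X$ in the chart. The affine coordinates occur among the $u_\mu$, so the $du_\mu$ span every cotangent space of $X'$. Put $M = nl$, and for $y \in \AAA^M$ define
\[
\xi_j(x,y) = \sum_{\mu=1}^l y_{j\mu}^p\, du_\mu(x),
\]
so that $ds_j(x) = \xi_j(x,h(x))$. For fixed $x$ and fixed $(c_i,\dots,c_n) \neq 0$, the map $y \mapsto \sum_{j \geq i} c_j\xi_j(x,y)$ is the composite of Frobenius with a linear surjection onto $T^*_xX$. Its fibres thus have dimension $M-n$. Consequently, the closed set
\[
\Big\{(x,c,y) \in X' \times \PP^{n-i} \times \AAA^M: \sum_{j \geq i} c_j\xi_j(x,y) \in C_x\Big\}
\]
has dimension at most $\dim(C) + (n-i) + (M-n) \leq M+n-i$. Its image in $\AAA^N \times \AAA^M$ is closed, and we apply Lemma~\ref{L:sieve} to this image.
\end{proof}

We also need a standard form of prime avoidance.

\begin{lemma} \label{L:avoid}
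Let $W$ and $P$ be closed subsets of $\PP^N_k$, with no irreducible component of $W$ contained in $P$. Then for every sufficiently large $e$, some element of $S_e$ vanishes on $P$ but does not vanish identically on any component of $W$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a finite set of closed points of $W \setminus P$ meeting every component of $W$, and let $\mathcal{I}_P$ be the ideal sheaf of $P$. By Serre's vanishing theorem, $H^0(\PP^N, \mathcal{I}_P(e)) \to H^0(\Sigma,\calO_\Sigma(e))$ is surjective for large $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:wild}]
Take $b$, $s_i$, and $P_i$ as in Corollary~\ref{C:polar}, and put $c = n-r+1$. Using Lemma~\ref{L:avoid}, we choose forms $A_1,\dots,A_c$ of positive degree in turn, so that $A_i$ vanishes on $P_i$ and $X \cap \{A_1 = \cdots = A_i = 0\}$ has pure dimension $n-i$. This is possible because $\dim(P_i) < n-i+1$. After raising the $A_i$ to suitable powers, we may assume that they have a common degree $a$. Put
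\[
W = X \cap \{A_1 = \cdots = A_c = 0\},
\]
so that $\dim(W) = r-1$. Applying Lemma~\ref{L:avoid} another $r$ times with $P = \emptyset$, we find forms $B_1,\dots,B_r$ with no common zero on $W$, whose degrees are distinct primes not dividing $a$.

Choose $m \geq 1$ so that $d = b+ma$ is divisible by each of these primes. Replacing the $A_i$ and $B_j$ by powers, we may then assume that $A_i \in S_{d-b}$ and $B_j \in S_d$. Let $x_0$ be a homogeneous coordinate not vanishing identically on $X$, and define
\[
G = x_0^b A_1, \qquad F_j = B_j^p + \sum_{i=1}^{c} s_{i+j-1} A_i^p \qquad (j=1,\dots,r).
\]

Let $x$ be a geometric point of some $X_t$. On $W$ we have $F_j - t_jG^p = B_j^p$ for all $j$, so $x \notin W$. Let $i$ be the least index for which $A_i(x) \neq 0$; then $x \notin P_i$. Given $(\lambda_1,\dots,\lambda_r) \neq 0$, let $j$ be the least index for which $\lambda_j \neq 0$. At $x$, we have
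\begin{equation} \label{eq:triangular}
\sum_{j'=1}^r \lambda_{j'}\, d(F_{j'} - t_{j'}G^p) = \sum_{i'=i}^{c} \sum_{j'=j}^{r} \lambda_{j'} A_{i'}^p\, ds_{i'+j'-1}.
\end{equation}
The right side is a linear combination of $ds_i,\dots,ds_n$ in which $ds_{i+j-1}$ has the nonzero coefficient $\lambda_jA_i(x)^p$. Since $x \notin P_i$, the covector \eqref{eq:triangular} does not lie in $C_x$; in particular, it is nonzero. This shows that $X_t$ is smooth of dimension $n-r$, and also proves the assertion about $C$.

Let $Y \subseteq X \times \AAA^r_k$ be defined by the equations $F_j = t_jG^p$. It is projective over $\AAA^r_k$, and smooth over $\AAA^r_k$ by the Jacobian criterion. Each geometric fibre is cut out on an irreducible projective $n$-fold by fewer than $n$ hypersurfaces, so is nonempty and connected. Hence $Y$ is smooth and geometrically connected, and so is a variety. Its nonempty open subset $\{G \neq 0\}$ projects isomorphically onto $X \cap \{G \neq 0\}$, so $Y$ is birational to $X$.
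\end{proof}

\section{Fields of definition of surfaces} \label{sec:surfaces}

In this section we prove Theorem~\ref{T:surfaces}. In one direction, we only have to check that the fibrations constructed above are not isotrivial. Write $M_g \subseteq \overline{M}_g$ for the coarse moduli spaces of smooth and stable curves of genus $g$.

\begin{lemma} \label{L:stable}
In the proof of Theorem~\ref{T:tame}, suppose that $n=2$, and take $d$ so large that $K_X + 2dH$ is ample, where $H$ is the hyperplane class. Then the fibre of $\pi$ over $1$ is a singular stable curve. In particular, $\pi$ is a non-isotrivial fibration in curves of genus at least $2$.
\end{lemma}
\begin{proof}
The fibre is a connected nodal curve, which is singular because $Z$ is nonempty. Its dualizing sheaf is the restriction of $\calO_Y(K_Y)$, so we must show that $K_Y \cdot \Gamma > 0$ for each of its components $\Gamma$.

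If $\Gamma$ were a component of $D'$, with local equation $z$, then writing $\Phi - 1 = zw$ we would have $d\Phi = z(w \dlog z + dw)$. This section of $\Omega^1_Y(\log D')$ would vanish along $\Gamma$, contrary to \eqref{eq:zeros}. Thus $\Gamma \not\subseteq D'$, and $\sigma$ does not contract $\Gamma$.

The function $\Phi$ has order 0 along every component of $D'$ which meets $\Gamma$. Since the $m_i$ are nonzero, these components are exceptional, so they have multiplicity at least 2 in $\sigma^*D$. Hence $D' \cdot \Gamma \leq \frac{1}{2}\sigma^*D \cdot \Gamma$. Taking determinants in \eqref{eq:log pullback} and using $D \sim 4dH$, we get
\[
K_Y \cdot \Gamma = \sigma^*(K_X + D) \cdot \Gamma - D' \cdot \Gamma \geq \sigma^*(K_X + 2dH) \cdot \Gamma > 0.
\]
The moduli map $\PP^1 \setminus \{0,\infty\} \to \overline{M}_g$ therefore meets both $M_g$ and its complement, so it is not constant.
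\end{proof}

The other direction follows the same pattern as the descent half of Belyi's theorem and of \cite{gd}. The main input is the rigidity theorem of Parshin and Arakelov, which Szpiro \cite{szpiro1, szpiro2} proved in all characteristics for semistable families. We use it in the following form.

\begin{theorem}[Szpiro] \label{T:szpiro}
Let $B$ be a smooth projective curve over an algebraically closed field, let $B^\circ \subseteq B$ be a dense open subset, and let $T$ be a smooth variety. Let $\calC \to B \times T$ be a stable curve of genus $g \geq 2$ which is smooth over $B^\circ \times T$, and whose restriction to each $B \times \{t\}$ is not isotrivial. Then the moduli map $B \times T \to \overline{M}_g$ factors through $B$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:surfaces}]
Suppose that (a) holds. By resolution of singularities for surfaces, the surface over $\Fbar$ may be taken to be smooth and projective. Apply Theorem~\ref{T:tame} and Lemma~\ref{L:stable} to it, and extend scalars to $k$. The singular fibres remain log smooth or nodal, so the resulting fibration is tame by Lemma~\ref{L:tame}. This gives (b).

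Conversely, let $\pi: Y \to \PP^1_k$ be a fibration as in (b), of genus $g$. Put $U = \PP^1 \setminus \{0,1,\infty\}$, and fix an integer $N \geq 3$ prime to $p$. The local system $R^1\pi_*(\ZZ/N\ZZ)$ on $U_k$ is trivialized by a connected Galois cover whose group is its monodromy group $\Delta \subseteq \GL_{2g}(\ZZ/N\ZZ)$. This cover is tame by hypothesis. The tame fundamental group of $U$ is unchanged by an extension of algebraically closed fields \cite[Expos\'e~XIII]{sga1}, so the cover is the base change of a $\Delta$-cover $B^\circ \to U$ over $\Fbar$. Let $B$ be the smooth compactification of $B^\circ$.

Over the function field of $B_k$, the Jacobian of the generic fibre of $\pi$ has rational $N$-torsion. It therefore has semistable reduction everywhere \cite[Expos\'e~IX, 4.7]{sga7}. By \cite[Theorem~2.4]{dm}, the pullback of $Y$ to $B^\circ_k$ extends to a stable curve over $B_k$. This curve descends to a stable curve $\calC \to B \times T$, smooth over $B^\circ \times T$, where $T$ is the spectrum of a smooth finitely generated $\Fbar$-subalgebra of $k$. The pullback of an ample line bundle on $\overline{M}_g$ has the same positive degree on each $B \times \{t\}$, so Theorem~\ref{T:szpiro} applies. We conclude that the moduli map $B^\circ_k \to (M_g)_k$ is defined over $\Fbar$.

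We still have to descend the family itself. Let $\calM$ be the fine moduli scheme over $\Fbar$ of smooth curves of genus $g$ equipped with a basis of $H^1(-,\ZZ/N\ZZ)$ \cite[\S 5]{dm}. It is finite over $M_g$, and $\Delta$ acts on $\calM$ and on its universal curve by change of basis. Our trivialization defines a $\Delta$-equivariant morphism $\mu: B^\circ_k \to \calM_k$. Since curves with level $N$ structure have no nontrivial automorphisms, $\pi^{-1}(U_k)$ is the quotient by $\Delta$ of the pullback of the universal curve along $\mu$.

The scheme $B^\circ \times_{M_g} \calM$ is defined over $\Fbar$ and is finite over $B^\circ$. The graph of $\mu$ is an irreducible component of its base change to $k$, taken with the reduced structure. Because $\Fbar$ is algebraically closed, every such component is defined over $\Fbar$. Thus $\mu$ descends to a $\Delta$-equivariant morphism $B^\circ \to \calM$. Pulling back the universal curve along this morphism and dividing by $\Delta$, we obtain a surface over $\Fbar$ whose base change to $k$ is $\pi^{-1}(U_k)$. This gives (a).
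\end{proof}

\section{Further remarks} \label{sec:further}

We close with two complements, followed by the cases that our arguments do not cover.

The number three in Theorem~\ref{T:surfaces} cannot be lowered. If a tame fibration in curves of genus at least 2 is smooth over $\PP^1 \setminus \{0,\infty\}$, then the curve $B$ of Section~\ref{sec:surfaces} is a Kummer cover of $\PP^1$. We thus obtain a stable curve over the projective line with at most two singular fibres, and such a curve is isotrivial \cite{szpiro1}.

The subset $C$ in Theorem~\ref{T:wild} allows one to carry along additional data. If $C$ is the union of the closures of the conormal bundles of finitely many smooth locally closed subvarieties of $X$, then every $X_t$ meets each of these subvarieties transversally. More generally, Beilinson \cite{beilinson} has shown that a constructible sheaf of $\ZZ/N\ZZ$-modules on $X$, for $N$ prime to $p$, has a singular support of dimension at most $n$. If we take this for $C$, then by the definition of singular support, $Y \to \AAA^r_k$ is locally acyclic relative to the pullback of the sheaf.

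We have not proved Theorem~\ref{T:tame} when $p=2$ and $n$ is odd. In that case the Hessian is an alternating matrix of odd size, so it is never invertible, and another kind of tame critical point would be needed; for $n=1$, this is the difficulty overcome in \cite{sy}. Also, the proof of Lemma~\ref{L:two points} enlarges the finite field. We do not know whether the fibration can always be defined over a given finite field of definition of $X$, as is the case for curves \cite{klw}.

Finally, in characteristic $0$ the critical points of $\prod g_i^{m_i}$ move with the exponents, and our method says nothing about the following question.

\begin{question}
Is every smooth projective surface over $\overline{\QQ}$ birational to the total space of a fibration which is smooth over $\PP^1 \setminus \{0,1,\infty\}$?
\end{question}

Here too, three would be optimal for non-isotrivial families \cite{beauville}. A related conjecture, studied by Buonerba and Bogomolov \cite{bb}, predicts that the singular fibres can be removed altogether if the surface may be replaced by an alteration and $\PP^1$ by another curve. Our results do not decide that conjecture in any characteristic.

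\end{document}
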